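\documentclass[11pt]{article}
\usepackage[a4paper,centering,vscale=0.74,hscale=0.72]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cE}{\mathscr{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\eps}{\varepsilon}

\title{Well-posedness of SPDEs in divergence form\\
  with an arbitrary convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

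\begin{document}
\maketitle

\begin{abstract}
  We show that stochastic PDEs with multiplicative Wiener noise and drift
  $\div\gamma(\nabla\cdot)$ are well posed on bounded domains with
  continuous boundary whenever $\gamma$ is the subdifferential of a lower
  semicontinuous convex function that is finite near the origin. No
  growth, coercivity or symmetry is required. The solution has a flux,
  has continuous paths in $L^2$, satisfies It\^o's formula for the square
  of the norm, and is singled out by an energy inequality. Under the
  hypotheses of Marinelli and Scarpa (arXiv:1701.08326) this inequality
  is automatic. Without their symmetry hypothesis it cannot be omitted:
  in every dimension $n\geq2$, solutions of finite energy need not be
  unique.
\end{abstract}

\section{Introduction and main results}
We are concerned with the equation
\begin{equation}
  \label{eq:0}
  du(t) - \div\gamma(\nabla u(t))\,dt \ni B(t,u(t))\,dW(t),
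  \qquad u(0)=u_0,
\end{equation}
with zero Dirichlet conditions on a bounded open set $D\subset\R^n$
which, near each boundary point and in suitable orthogonal coordinates,
is the region above the graph of a continuous function. We make three
hypotheses: (a) $\gamma=\partial k$, where $k:\R^n\to[0,+\infty]$ is
convex, lower semicontinuous and finite near the origin, with $k(0)=0$;
(b) $W$ is a cylindrical Wiener process on a separable Hilbert space $H$,
defined on a stochastic basis $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\P)$ with
complete right-continuous filtration; (c) $B(\omega,t,\cdot)$ maps
$L^2(D)$ to the Hilbert-Schmidt class $\cL^2:=\cL^2(H,L^2(D))$, with
Lipschitz and linear growth constants independent of $(\omega,t)$, and
$B(\cdot,\cdot,v)$ is measurable and adapted for each $v$.

Marinelli and Scarpa \cite{MS} studied \eqref{eq:0} on smooth domains,
for finite $k$ that are superlinear, i.e.\ $k(\xi)/|\xi|\to\infty$ as
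$|\xi|\to\infty$, and satisfy the symmetry condition
\begin{equation}
  \label{eq:sym}
  \limsup_{|\xi|\to\infty} \frac{k(-\xi)}{k(\xi)} < \infty.
\end{equation}
Their solution is unique among those of finite energy and is weakly
continuous with values in $L^2(\Omega;L^2(D))$. For $k\in C^1$ they
obtain weakly continuous paths in \cite{MS2}; see \cite{MS3} for a doubly
nonlinear variant. Gwiazda, Wo\'znicki, Wr\'oblewska-Kami\'nska and
Zimmermann \cite{GWWZ} allow non-variational fields depending on $(t,x)$,
controlled by an isotropic superlinear function that grows more slowly
than $\exp|\xi|^2$. Potentials of linear growth, such as the total
variation, have been treated through stochastic variational inequalities
\cite{BR,GT}. The abstract theory of R\u{a}\c{s}canu \cite{Ra} gives
continuous generalized solutions, defined as limits of approximations.

Our aim is to solve the differential equation itself, with a flux and an
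intrinsic uniqueness criterion, with no assumption on $k$ beyond (a). We
also show that the uniqueness statement of \cite{MS} becomes false if
\eqref{eq:sym} is just deleted.

\medskip

The notion of solution requires some notation. Functions on $D$ are
extended by zero to $\R^n$, $k^*$ is the convex conjugate of $k$, and
$\norm{\cdot}$, $\ip{\cdot}{\cdot}$ refer to $L^2(D)$. The energy of
$v\in L^2(D)$ is
\[
\Phi(v) := \sup\Bigl\{ -\int_{\R^n} v\div\sigma - \int_{\R^n} k^*(\sigma)
  \;:\; \sigma\in C_c^\infty(\R^n)^n \Bigr\}.
\]
This functional is convex, lower semicontinuous and nonnegative. We write
$K$ for the closure in $L^2(D)$ of $\dom\Phi:=\{\Phi<\infty\}$. Let $P$
be the orthogonal projection onto the linear span of $\dom k^*$. Then
$k=k\circ P$, and $P$ is the identity if $k$ tends to infinity at
infinity. For $v\in\dom\Phi$ the projected distributional gradient $PDv$
is a finite measure (Lemma~\ref{lm:moll}), and $\nabla_a v$ denotes the
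density of its absolutely continuous part. We shall see that
$\Phi(v)=\int k(\nabla v)$ on $W^{1,1}_0(D)\cap L^2(D)$, and that
$\dom\Phi\subset W^{1,1}_0(D)$ if $k$ is superlinear.

Set $Q:=[0,T]\times D$. For a finite $\R^n$-valued measure $\mu$ on $Q$,
with Lebesgue decomposition $\mu=\eta\,dt\,dx+\mu^s$, and a Borel set
$I\subset[0,T]$, let
\[
\Psi(\mu;I) := \int_{I\times D} k^*(\eta)\,dt\,dx
+ \int_{I\times D} k^*_\infty\Bigl(\frac{d\mu^s}{d|\mu^s|}\Bigr)\,d|\mu^s|,
\qquad k^*_\infty(\zeta):=\sup_{\xi\in\dom k}\xi\cdot\zeta.
\]
If $k$ is finite, then $\Psi(\mu;[0,T])<\infty$ forces $\mu^s=0$. A
random measure $\mu$ is adapted if $\mu(A)$ is $\cF_t$-measurable for all
$t$ and all Borel $A\subset[0,t]\times D$. In that case $\eta$ has a
progressively measurable version, obtained by differentiating $\mu$ on
the cylinders $(t-\eps,t]\times B_\eps(x)$. For a couple $(u,\mu)$ we put
\[
\cE(t) := \int_0^t \Phi(u(s))\,ds + \Psi(\mu;[0,t]).
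\]

\begin{definition}
  \label{def:sol}
  A \emph{finite-energy solution} to \eqref{eq:0} is a couple $(u,\mu)$
  such that:
  \begin{itemize}
  \item[(i)] $u$ is a measurable adapted $L^2(D)$-valued process, $\mu$
    is an adapted random measure, and
    $\sup_{t\leq T}\E\norm{u(t)}^2+\E\cE(T)<\infty$;
  \item[(ii)] for all $t\in[0,T]$ and $\varphi\in C_c^\infty(D)$, almost
    surely,
    \[
    \ip{u(t)}{\varphi} + \int_{[0,t]\times D}\nabla\varphi\cdot d\mu
    = \Bigl\langle u_0+\int_0^t B(s,u(s))\,dW(s),\varphi\Bigr\rangle;
    \]
  \item[(iii)] $\eta\in\gamma(\nabla_a u)$ a.e.\ in $\Omega\times Q$.
  \end{itemize}
  It is called \emph{dissipative} if, in addition,
  \begin{equation}
    \label{eq:EI}
    \E\norm{u(T)}^2 + 2\E\cE(T) \leq
    \E\norm{u_0}^2 + \E\int_0^T\norm{B(s,u(s))}^2_{\cL^2}\,ds.
  \end{equation}
\end{definition}
If $k$ is finite and superlinear, the finite-energy solutions are exactly
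the strong solutions of \cite{MS} that satisfy the integrability
conditions of the main theorem there, and
$\cE(t)=\int_0^t\!\int_D\eta\cdot\nabla u$.

\begin{theorem}
  \label{thm:main}
  Let $u_0\in L^2(\Omega,\cF_0;L^2(D))$ take values in $K$. Then
  \eqref{eq:0} has a dissipative solution $(u,\mu)$, and $u$ is unique up
  to modification. The process $u$ has a version in
  $L^2(\Omega;C([0,T];L^2(D)))$ with $u(0)=u_0$ and, almost surely for
  all $t\in[0,T]$,
  \begin{equation}
    \label{eq:ito}
    \norm{u(t)}^2 + 2\cE(t) = \norm{u_0}^2
    + 2\int_0^t\ip{u}{B(s,u)\,dW}
    + \int_0^t\norm{B(s,u)}^2_{\cL^2}\,ds.
  \end{equation}
  The map $u_0\mapsto u$ is Lipschitz from $L^2(\Omega;L^2(D))$ to
  $L^2(\Omega;C([0,T];L^2(D)))$. If $k$ is finite, then $K=L^2(D)$ and
  $\mu=\eta\,dt\,dx$ with $\eta\in L^1(\Omega\times Q)^n$. If $k$ is
  superlinear, then $u\in L^1(\Omega\times(0,T);W^{1,1}_0(D))$.
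\end{theorem}

\begin{theorem}
  \label{thm:sym}
  \emph{(a)} If $k$ is finite, superlinear and satisfies \eqref{eq:sym},
  then every finite-energy solution is dissipative.

  \emph{(b)} Let $n\geq2$, $1<p<n<q$, $p\geq 2n/(n+2)$, and
  \[
  k(\xi) := |\xi|^p + \operatorname{dist}(\xi,C)^q, \qquad
  C := \{\xi=(\xi',\xi_n) : \xi_n\geq|\xi'|\}.
  \]
  For every nonempty $D$ as above there is a deterministic
  $u_0\in L^2(D)$ for which \eqref{eq:0}, with $B=0$, has two
  finite-energy solutions with different $u$.
\end{theorem}

Theorems~\ref{thm:main} and \ref{thm:sym}(a) contain the results of
\cite{MS,MS2} and give them strongly continuous paths. (Uniqueness must
be understood for $u$: if $k(\xi)=|\xi|+|\xi|^2$ and $B=0$, every
constant $\eta$ in the unit ball is a flux for $u=0$.)
Theorem~\ref{thm:main} also covers the total variation flow
$k(\xi)=|\xi|$, degenerate potentials such as $(\xi_1^+)^2$, and gradient
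constraints. The potential in Theorem~\ref{thm:sym}(b) is strictly
convex, $C^1$, superlinear and of polynomial growth, so among the
hypotheses of \cite{MS,MS2} it violates only \eqref{eq:sym}.

The remaining restrictions on $k$ and $u_0$ lose nothing. The
normalization $k\geq k(0)=0$ is achieved by subtracting an affine
function. If $k$ is not finite near $0$, then $\dom k$ lies in a
half-space $\{e\cdot\xi\geq0\}$; by the first assertion of
Lemma~\ref{lm:moll}, mollified elements of $\dom\Phi$ are then monotone
along $e$, so $K=\{0\}$. Finally, a continuous solution of finite energy
can only start in $K$.

The proof rests on a one-sided It\^o formula that holds for every $k$.
Its use is in the spirit of the Brezis-Ekeland-Nayroles principle
\cite{BE,Na}; see \cite{BG,SS} for variational principles of this kind
for SPDEs. We do not rely on the It\^o formulas of \cite{MS,MS2}, whose
proofs interchange the gradient with the resolvent of the Dirichlet
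Laplacian, two operators that do not commute on a bounded domain.

\section{Approximation in energy}
\label{sec:approx}
Below, $N$ denotes a constant that may change from line to line, and
$\rho_\eps$ is an even standard mollifier supported in
$\overline{B}_\eps$, $\eps\leq1$. Integrals with no indicated domain are
over $\R^n$. The function
\[
g(\xi,\zeta) := k(\xi)+k^*(\zeta)-\xi\cdot\zeta
\]
is nonnegative and lower semicontinuous, vanishes exactly when
$\zeta\in\gamma(\xi)$, and satisfies $g(\xi,\zeta)=g(P\xi,\zeta)$. Since
$k$ is bounded near $0$, there is $r>0$ such that
\begin{equation}
  \label{eq:r}
  k^*(\zeta)\geq r|\zeta|-N, \qquad k^*_\infty(\zeta)\geq r|\zeta|.
\end{equation}

\begin{lemma}
  \label{lm:moll}
  Let $v\in\dom\Phi$ and $v_\eps:=\rho_\eps*v$. Then
  $\int k(\nabla v_\eps)\leq\Phi(v)$. Moreover, $PDv$ is a measure of
  total variation at most $N(1+\Phi(v))$, $P\nabla v_\eps\to\nabla_a v$
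  a.e., and $\nabla_a v=0$ a.e.\ on $\{v=0\}$.
\end{lemma}
\begin{proof}
  Let $\tau$ be a bounded measurable field with compact support. Taking
  $\sigma=\rho_\eps*\tau$ in the definition of $\Phi$ and using Jensen's
  inequality, we get
  $\int(\tau\cdot\nabla v_\eps-k^*(\tau))\leq\Phi(v)$. Write
  $k(\xi)=\sup_i(\zeta_i\cdot\xi-k^*(\zeta_i))$ for a sequence
  $(\zeta_i)$ with $\zeta_1=0$, and let $\tau(x)$ be the first of
  $\zeta_1,\dots,\zeta_m$ that realizes the maximum over $i\leq m$ at
  $\xi=\nabla v_\eps(x)$. Monotone convergence as $m\to\infty$ proves the
  first assertion.

  If $b$ is in the relative interior of $\dom k^*$, then $k^*$ is bounded
  on a relative ball of some radius $\varrho>0$ around $b$, whence
  $k(\xi)\geq b\cdot\xi+\varrho|P\xi|-N$. Since $\int\nabla v_\eps=0$,
  integration over $D+B_1$ gives
  $\norm{P\nabla v_\eps}_{L^1}\leq N(1+\Phi(v))$. Thus $PDv$ is a measure
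  with the stated bound, and the a.e.\ convergence follows from
  Lebesgue's differentiation theorem. For $e$ in the range of $P$, the
  derivative $\partial_e v$ is a measure. Hence, on almost every line
  parallel to $e$, $v$ has bounded variation and a.e.\ derivative
  $e\cdot\nabla_a v$ (see \cite[\S3.11]{AFP}). The derivative of a
  function of one variable vanishes a.e.\ on its zero set.
\end{proof}
For $v\in W^{1,1}_0(D)\cap L^2(D)$, Young's inequality gives
$\Phi(v)\leq\int k(\nabla v)$, and equality follows from
Lemma~\ref{lm:moll} and Fatou's lemma.

The next lemma is the only place where the boundary of $D$ matters.
Results of this type for finite integrands are known from the study of
the Lavrentiev phenomenon; see \cite{BMT,KRS}. A partition of unity would
perturb the gradient, which a general $k$ does not tolerate, so we glue
translates by taking minima and maxima.

\begin{lemma}
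  \label{lm:core}
  For each $v\in\dom\Phi$ there are $\varphi_j\in C_c^\infty(D)$ such
  that $\varphi_j\to v$ in $L^2(D)$, $P\nabla\varphi_j\to\nabla_a v$
  a.e., and $\limsup_j\int k(\nabla\varphi_j)\leq\Phi(v)$.
\end{lemma}
\begin{proof}
  Cover $\partial D$ by finitely many open sets $U_1,\dots,U_d$, each
  relatively compact in a neighborhood where $D$ lies above a graph, and
  let $h_i$ be the corresponding upward unit vector. For small $\delta>0$
  we have $(\overline D+\delta h_i)\cap U_i\subset D$, and therefore
  $\bigcap_i(\overline D+\delta h_i)\subset D$. By compactness there is
  $\eps=\eps(\delta)\leq\delta$ such that
  $\bigcap_i(\overline D+\delta h_i+\overline B_\eps)\subset D$. Define
  \[
  a_i := v_\eps(\cdot-\delta h_i), \qquad
  w := \bigl(\min_i a_i\bigr)^+ - \bigl(\max_i a_i\bigr)^-.
  \]
  The function $w$ is Lipschitz and vanishes wherever one of the $a_i$
  does, so it has compact support in $D$. It lies between $\min_i a_i$
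  and $\max_i a_i$. At a.e.\ point of $\{w\neq0\}$ its gradient is one of
  the $\nabla a_i$, and $\nabla w=0$ a.e.\ on $\{w=0\}$.

  Let $\delta\to0$. Then $a_i\to v$ in $L^2$ and
  $P\nabla a_i\to\nabla_a v$ in measure. Hence $w\to v$ in $L^2$, and in
  particular $|\{w=0,\,v\neq0\}|\to0$. As $\nabla_a v=0$ a.e.\ on
  $\{v=0\}$, it follows that $P\nabla w\to\nabla_a v$ in measure.

  To estimate the energy, fix $\kappa>0$ and choose
  $\sigma\in C_c^\infty(\R^n)^n$ such that
  $-\int v\div\sigma-\int k^*(\sigma)\geq\Phi(v)-\kappa$. For every
  compactly supported Lipschitz function $a$,
  \begin{equation}
    \label{eq:gap}
    \int g(\nabla a,\sigma)
    = \int k(\nabla a)+\int k^*(\sigma)+\int a\div\sigma.
  \end{equation}
  Since $\int k(\nabla a_i)\leq\Phi(v)$, we obtain
  $\limsup_\delta\int g(\nabla a_i,\sigma)\leq\kappa$ for each $i$. By
  Fatou's lemma,
  \[
  \int_{\{v=0\}}k^*(\sigma) = \int_{\{v=0\}}g(\nabla_a v,\sigma)\leq\kappa.
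  \]
  Consequently
  \[
  \limsup_{\delta\to0}\int g(\nabla w,\sigma) \leq
  \limsup_{\delta\to0}\Bigl(\sum_{i=1}^d\int g(\nabla a_i,\sigma)
  +\int_{\{w=0\}}k^*(\sigma)\Bigr) \leq (d+1)\kappa,
  \]
  and \eqref{eq:gap} with $a=w$ yields
  $\limsup_\delta\int k(\nabla w)\leq\Phi(v)+(d+1)\kappa$. Here $\kappa$
  is arbitrary. It remains to mollify $w$ at a small enough scale, which
  does not increase the energy, and to pass to a subsequence.
\end{proof}
If $k$ is superlinear, the gradients $\nabla\varphi_j$ are uniformly
integrable and therefore converge in $L^1$. This shows that
$\dom\Phi\subset W^{1,1}_0(D)$ in that case.

\begin{lemma}
  \label{lm:pair}
  Let $I\subset[0,T]$ be an interval, possibly a single point, with
  $\Psi(\mu;I)<\infty$. Suppose that $f\in L^2(D)$ satisfies
  $\ip{f}{\varphi}=\int_{I\times D}\nabla\varphi\cdot d\mu$ for all
  $\varphi\in C_c^\infty(D)$. Then
  \[
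  \ip{f}{v} + \int_I\!\int_D g(\nabla_a v,\eta)
  \leq |I|\,\Phi(v)+\Psi(\mu;I) \qquad \forall v\in\dom\Phi.
  \]
\end{lemma}
\begin{proof}
  Let $\varphi\in C_c^\infty(D)$ with $\int k(\nabla\varphi)<\infty$. By
  continuity, $\nabla\varphi(x)$ lies in the closure of $\dom k$ for
  every $x$, so that $\nabla\varphi(x)\cdot\zeta\leq k^*_\infty(\zeta)$
  for all $\zeta$. We use this for $\mu^s$, and the definition of $g$ for
  the absolutely continuous part, to get
  \[
  \ip{f}{\varphi}+\int_I\!\int_D g(P\nabla\varphi,\eta)
  \leq |I|\int k(\nabla\varphi)+\Psi(\mu;I).
  \]
  Now take $\varphi=\varphi_j$ from Lemma~\ref{lm:core} and apply Fatou's
  lemma.
\end{proof}

\section{A one-sided It\^o formula}
\label{sec:ito}
Let $y_0\in L^2(\Omega,\cF_0;L^2(D))$ take values in $K$, let
$G\in L^2(\Omega\times(0,T);\cL^2)$ be measurable and adapted, and set
$M:=\int_0^\cdot G\,dW$. We call $(y,\mu)$ \emph{admissible} for
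$(y_0,G)$ if it satisfies (i) and (ii) of Definition~\ref{def:sol} with
$y_0$ and $G$ in place of $u_0$ and $B(\cdot,u)$. No relation between $y$
and $\eta$ is assumed.

\begin{proposition}
  \label{prop:ito}
  Let $(y,\mu)$ be admissible. Then $y$ has a modification with weakly
  c\`adl\`ag paths in $L^2(D)$ and $\E\sup_{t\leq T}\norm{y(t)}^2<\infty$.
  Set $y(0-):=y_0$ and
  \[
  R(t) := \norm{y(t)}^2-\norm{y_0}^2-2\int_0^t\ip{y}{G\,dW}
  -\int_0^t\norm{G}^2_{\cL^2}\,ds, \qquad X:=R+2\cE.
  \]
  Then, almost surely for all $t\in[0,T]$,
  \begin{equation}
    \label{eq:one}
    X(t) \geq \sum_{0\leq s\leq t}\norm{y(s)-y(s-)}^2
    + 2\int_0^t\!\!\int_D g(\nabla_a y,\eta).
  \end{equation}
\end{proposition}
\begin{proof}
  We discretize time, as in the proof of It\^o's formula by Krylov and
  Rozovski\u{\i} \cite{KR} (see also \cite[\S4.2]{LR}).

  \emph{Step 1: choice of partitions.} For $m\in\mathbb N$ and
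  $\theta\in(0,1)$ let $t_0:=0$, $t_j:=(j-1+\theta)T/m$ for
  $1\leq j\leq m$, $t_{m+1}:=T$, and $I_j:=(t_j,t_{j+1}]$. Given a
  function $f$ of time, let $f^\flat:=f(t_j)$ on $I_j$ for $j\geq1$ and
  $f^\sharp:=f(t_{j+1})$ on $I_j$ for $j\leq m-1$, both being zero
  elsewhere. If $f$ is Bochner integrable and extended by zero outside
  $[0,T]$, Fubini's theorem gives
  \[
  \int_0^1\norm{f^\flat-f}_{L^1(0,T)}\,d\theta \leq
  \sup_{|s|\leq T/m}\norm{f(\cdot+s)-f}_{L^1(\R)} \longrightarrow 0,
  \]
  and likewise for $f^\sharp$. We can therefore choose $\theta=\theta_m$
  so that $\E\Phi(y(t_j))<\infty$ for $1\leq j\leq m$ and
  \begin{equation}
    \label{eq:grid}
    \begin{gathered}
    y^\flat\to y \text{ in } L^1(0,T;L^2(\Omega\times D)), \qquad
    \Phi(y^\flat)\to\Phi(y) \text{ in } L^1(\Omega\times(0,T)),\\
    \nabla_a y^\flat\to\nabla_a y \text{ in } L^1(\Omega\times Q),
    \end{gathered}
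  \end{equation}
  and so that the same holds for $y^\sharp$.

  \emph{Step 2: a maximal estimate.} The identity in
  Definition~\ref{def:sol}(ii) defines a modification of $y$ whose paths
  are c\`adl\`ag with values in the distributions on $D$. From now on $y$
  denotes this modification. Lemma~\ref{lm:pair}, with $v=y(t_j)$ and
  $I=I_j$, shows that for $j\geq1$
  \[
  \norm{y(t_{j+1})}^2-\norm{y(t_j)}^2 \geq
  2\ip{y(t_j)}{M(t_{j+1})-M(t_j)}-2|I_j|\,\Phi(y(t_j))-2\Psi(\mu;I_j).
  \]
  Summing from an arbitrary index up to $m$, we find that
  $S_m:=\max_{1\leq j\leq m}\norm{y(t_j)}^2$ satisfies
  \[
  S_m \leq \norm{y(T)}^2+2\int_0^T\Phi(y^\flat)\,ds+2\Psi(\mu;[0,T])
  +4\sup_{t\leq T}\Bigl|\int_0^t\ip{y^\flat}{G\,dW}\Bigr|.
  \]
  By the inequalities of Davis and Young, the expectation of the last
  term is at most $\frac12\E S_m+N\E\int_0^T\norm{G}^2_{\cL^2}$. Since
  $\E S_m$ is finite, it is bounded uniformly in $m$. For $t<T$, $y(t)$
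  is the distributional limit of the values of $y$ at the first partition
  point after $t$. Thus $y(t)\in L^2(D)$ and
  $\norm{y(t)}^2\leq\liminf_m S_m$. Fatou's lemma gives the first
  assertion.

  \emph{Step 3: the inequality.} Put
  $\Delta_jy:=y(t_{j+1}\wedge t)-y(t_j\wedge t)$, so that
  \[
  \norm{y(t)}^2=\norm{y(t_1\wedge t)}^2
  +\sum_{j=1}^m\bigl(2\ip{y(t_j)}{\Delta_jy}+\norm{\Delta_jy}^2\bigr).
  \]
  Lemma~\ref{lm:pair} on the intervals $I_j\cap[0,t]$ gives, almost
  surely for all $t$,
  \begin{equation}
    \label{eq:disc}
    \begin{split}
    &\norm{y(t)}^2+2\int_0^t\Phi(y^\flat)\,ds+2\Psi(\mu;(0,t])\\
    &\quad\geq \norm{y(t_1\wedge t)}^2+2\int_0^t\ip{y^\flat}{G\,dW}
    +\sum_{j=1}^m\norm{\Delta_jy}^2
    +2\int_{t_1\wedge t}^t\int_D g(\nabla_a y^\flat,\eta).
    \end{split}
  \end{equation}
  Let $m\to\infty$. By \eqref{eq:grid}, Step~2 and dominated convergence,
  $\int_0^T\norm{y^\flat-y}^2\norm{G}^2_{\cL^2}\to0$ in probability, so
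  the stochastic integrals converge uniformly in $t$ in probability. Let
  $(e_i)\subset C_c^\infty(D)$ be an orthonormal basis of $L^2(D)$. Each
  $\ip{y}{e_i}$ is the sum of $\ip{M}{e_i}$ and an adapted c\`adl\`ag
  process of finite variation. Its sums of squared increments converge to
  its quadratic variation \cite[Theorem~II.22]{Pr}:
  \[
  \sum_{j=1}^m\ip{\Delta_jy}{e_i}^2\longrightarrow
  \int_0^t\norm{G^*e_i}_H^2\,ds+\sum_{0<s\leq t}\ip{y(s)-y(s-)}{e_i}^2,
  \]
  uniformly in $t$ in probability. (The term $j=0$ is negligible by right
  continuity at $0$.) Choose a subsequence along which all these limits
  hold almost surely, $\Phi(y^\flat)\to\Phi(y)$ in $L^1(0,T)$ almost
  surely, and $\nabla_a y^\flat\to\nabla_a y$ a.e. By Bessel's
  inequality,
  \[
  \liminf_m\sum_{j=1}^m\norm{\Delta_jy}^2\geq
  \int_0^t\norm{G}^2_{\cL^2}\,ds+\sum_{0<s\leq t}\norm{y(s)-y(s-)}^2.
  \]
  Moreover $\liminf_m\norm{y(t_1\wedge t)}\geq\norm{y(0)}$ by weak right
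  continuity, and Fatou's lemma applies to the last term of
  \eqref{eq:disc}.

  It remains to account for a jump at time $0$. Lemma~\ref{lm:pair} with
  $I=\{0\}$ gives $\ip{y_0-y(0)}{v}\leq\Psi(\mu;\{0\})$ for all
  $v\in\dom\Phi$, hence for all $v\in K$. Taking $v=y_0$, we obtain
  \[
  \norm{y(0)}^2+2\Psi(\mu;\{0\})\geq\norm{y_0}^2+\norm{y(0)-y_0}^2.
  \]
  Adding this to the limit of \eqref{eq:disc} proves \eqref{eq:one}.
\end{proof}

\section{Well-posedness with additive noise}
\label{sec:add}
In this section $u_0$ is as in Theorem~\ref{thm:main}, $G$ is as in
Section~\ref{sec:ito}, and we consider
\begin{equation}
  \label{eq:add}
  du(t)-\div\gamma(\nabla u(t))\,dt\ni G(t)\,dW(t), \qquad u(0)=u_0.
\end{equation}
Solutions are understood as in Definition~\ref{def:sol}, with $G$ in
place of $B(\cdot,u)$.

\begin{proposition}
  \label{prop:add}
  Equation \eqref{eq:add} has a dissipative solution. For every
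  dissipative solution, $u$ has a version in
  $L^2(\Omega;C([0,T];L^2(D)))$ that starts at $u_0$ and satisfies
  \eqref{eq:ito}. Dissipative solutions with data $(u_{0i},G_i)$,
  $i=1,2$, satisfy, for all $t\leq T$,
  \begin{equation}
    \label{eq:stab}
    \E\sup_{s\leq t}\norm{u_1(s)-u_2(s)}^2 \leq
    N\E\norm{u_{01}-u_{02}}^2+N\E\int_0^t\norm{G_1-G_2}^2_{\cL^2}\,ds.
  \end{equation}
\end{proposition}
The proposition follows from the next three lemmas.

\begin{lemma}
  \label{lm:reg}
  Let $(u,\mu)$ be admissible for $(u_0,G)$ and satisfy \eqref{eq:EI}.
  Then it is a dissipative solution, the version of $u$ given by
  Proposition~\ref{prop:ito} is continuous in $L^2(D)$ with $u(0)=u_0$,
  and $X\equiv0$.
\end{lemma}
\begin{proof}
  The stochastic integral in $R$ is a martingale, because
  $\E\sup_t\norm{u(t)}^2<\infty$. Thus \eqref{eq:EI} says that
  $\E X(T)\leq0$. By \eqref{eq:one}, almost surely $X(T)=0$, the path of
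  $u$ is weakly continuous with $u(0)=u_0$, and $g(\nabla_a u,\eta)=0$
  a.e. The last property is Definition~\ref{def:sol}(iii).

  Let $J$ be the countable random set of times $t$ with
  $|\mu|(\{t\}\times D)>0$. Since $u$ has no jumps, the couple remains
  admissible when the restriction of $\mu$ to $J\times D$ is removed.
  This lowers $X(T)$ by $2\Psi(\mu;J)\geq2r|\mu|(J\times D)$, while
  \eqref{eq:one} still holds. Hence $J$ is empty and $\cE$ is continuous.

  For a.e.\ $s$ we have $u(s)\in K$ almost surely.
  Proposition~\ref{prop:ito} on $[s,T]$, with initial datum $u(s)$, then
  gives $X(s)\leq X(T)=0$. So, almost surely, $X\leq0$ on a countable
  dense set. Since $u$ is weakly continuous, $X$ is lower semicontinuous,
  and $X\leq0$ on all of $[0,T]$. Together with \eqref{eq:one} this gives
  $X\equiv0$. In particular $\norm{u(\cdot)}$ is continuous, and a weakly
  continuous path with continuous norm is continuous.
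\end{proof}

\begin{lemma}
  \label{lm:stab}
  Any two dissipative solutions satisfy \eqref{eq:stab}.
\end{lemma}
\begin{proof}
  Let a bar denote objects associated with the midpoint of
  $(u_1,\mu_1)$ and $(u_2,\mu_2)$. By convexity the midpoint is
  admissible for the averaged data, and
  $\bar\cE\leq\frac12(\cE_1+\cE_2)$. Proposition~\ref{prop:ito} and
  Lemma~\ref{lm:reg} give $\bar X\geq0=\frac12(X_1+X_2)$, and therefore
  $\frac12(R_1+R_2)-\bar R\leq0$. Now $R$ is a quadratic form in
  $(y_0,y,G)$, so by the parallelogram law $\frac12(R_1+R_2)-\bar R$ is
  one quarter of its value at the differences. With $y:=u_1-u_2$ and
  $F:=G_1-G_2$, this means that
  \[
  \norm{y(t)}^2\leq\norm{u_{01}-u_{02}}^2+2\int_0^t\ip{y}{F\,dW}
  +\int_0^t\norm{F}^2_{\cL^2}\,ds
  \]
  almost surely for all $t$. The inequalities of Davis and Young yield
  \eqref{eq:stab}.
\end{proof}

\begin{lemma}
  \label{lm:ex}
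  There is a couple, admissible for $(u_0,G)$, that satisfies
  \eqref{eq:EI}.
\end{lemma}
\begin{proof}
  We use the regularization of \cite{MS}. Let $k_\lambda$ be the Moreau
  envelope of $k$, so that $k_\lambda^*=k^*+\frac\lambda2|\cdot|^2$ and
  $\gamma_\lambda:=\nabla k_\lambda$ is the Yosida approximation of
  $\gamma$. The map $\gamma_\lambda$ is monotone and Lipschitz, with
  $\gamma_\lambda(0)=0$. By the variational theory in
  $H^1_0\subset L^2\subset H^{-1}$ \cite[Theorems~4.2.4 and 4.2.5]{LR},
  the equation
  \begin{equation}
    \label{eq:reg}
    du_\lambda-\div\eta_\lambda\,dt-\lambda\Delta u_\lambda\,dt=G\,dW,
    \qquad \eta_\lambda:=\gamma_\lambda(\nabla u_\lambda),
    \qquad u_\lambda(0)=u_0,
  \end{equation}
  has an adapted solution in
  $L^2(\Omega;C([0,T];L^2(D))\cap L^2(0,T;H^1_0(D)))$, to which It\^o's
  formula for the square of the norm applies. Set
  $C_0:=\E\norm{u_0}^2+\E\int_0^T\norm{G}^2_{\cL^2}$ and
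  $S_\lambda:=\sup_t\norm{u_\lambda(t)}^2$. It\^o's formula and Davis'
  inequality give
  \begin{equation}
    \label{eq:apriori}
    \E\norm{u_\lambda(T)}^2+2\E\int_Q\eta_\lambda\cdot\nabla u_\lambda
    \leq C_0, \qquad \E S_\lambda\leq NC_0.
  \end{equation}
  Define $\Phi_\lambda$ like $\Phi$, with $k_\lambda$ in place of $k$.
  Then $\Phi_\lambda\uparrow\Phi$ as $\lambda\downarrow0$. Let
  $\mu_\lambda:=\eta_\lambda\,dt\,dx$. Since
  $\eta_\lambda\cdot\nabla u_\lambda\geq
  k_\lambda(\nabla u_\lambda)+k^*(\eta_\lambda)$, the random variable
  \[
  A_\lambda:=\norm{u_\lambda(T)}^2+2\int_0^T\Phi_\lambda(u_\lambda)\,dt
  +2\Psi(\mu_\lambda;[0,T])
  \]
  satisfies $\E A_\lambda\leq C_0$. By \eqref{eq:r},
  $r|\mu_\lambda|(Q)\leq A_\lambda+N$.

  By Koml\'os' theorem \cite{Ko}, a bounded sequence in $L^1(\Omega)$ has
  a subsequence all of whose subsequences have Ces\`aro means converging
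  almost surely to an integrable limit. We apply it, with a diagonal
  argument, to $A_\lambda$, $S_\lambda$ and
  $\int\sigma\cdot d\mu_\lambda$, where $\sigma$ ranges over a countable
  dense subset of $C_0(Q)^n$. Denoting Ces\`aro means by a bar, we obtain
  a sequence $\lambda_j\downarrow0$ such that, almost surely,
  \[
  \bar A_j\to A, \qquad \bar S_j\to S, \qquad
  \bar\mu_j\to\mu \ \text{ weakly* in the dual of } C_0(Q)^n.
  \]
  Here $\E S<\infty$, and $\E A\leq C_0$ by Fatou's lemma. If $\sigma$ is
  supported in $[0,t]\times D$, then $\int\sigma\cdot d\mu$ is
  $\cF_t$-measurable. As the filtration is right-continuous, $\mu$ is
  adapted. Define the distribution $u(t)$ by
  Definition~\ref{def:sol}(ii). The process $u$ is adapted and
  right-continuous.

  Fix $\omega$ outside a null set. When tested with
  $\varphi\in C_c^\infty(D)$, the viscous term in \eqref{eq:reg} is at
  most $T\norm{\Delta\varphi}\lambda S_\lambda^{1/2}$, and the Ces\`aro
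  means of this quantity tend to zero by the Cauchy-Schwarz inequality.
  For $\psi\in C([0,T])$, the fields $\nabla\varphi(x)$ and
  $\nabla\varphi(x)\int_t^T\psi$ belong to $C_0(Q)^n$. It follows that
  $\bar u_j(T)\to u(T)$ and $\bar u_j\to u$ in the sense of distributions
  on $D$ and on $(0,T)\times D$, respectively. Since
  $\sup_t\norm{\bar u_j(t)}^2\leq\bar S_j$, these are also weak limits in
  $L^2$. Moreover $\norm{u(t)}^2\leq S$ for $t=T$ and for a.e.\ $t$,
  hence for all $t$ by right continuity.

  For fixed $\eps>0$ we have $\Phi_\eps\leq\Phi_{\lambda_i}$ for all but
  finitely many $i$, and $\int_0^T\Phi_\eps(u_{\lambda_i})$ is finite for
  every $i$. So, by convexity,
  \[
  \norm{\bar u_j(T)}^2+2\int_0^T\Phi_\eps(\bar u_j)\,dt
  +2\Psi(\bar\mu_j;[0,T])\leq\bar A_j+o(1).
  \]
  The first two terms are weakly lower semicontinuous. The third is
  weakly* lower semicontinuous by \cite[Theorem~2.34]{AFP}, applied on
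  the open set $\R\times D$, because $k^*$ is nonnegative, convex and
  lower semicontinuous with recession function $k^*_\infty$. Letting
  $j\to\infty$ and then $\eps\to0$, we get
  $\norm{u(T)}^2+2\cE(T)\leq A$. Taking expectations completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:mult}
Let $\mathscr S$ be the Banach space of adapted processes in
$L^2(\Omega;C([0,T];L^2(D)))$. For $v\in\mathscr S$, let
$\Gamma(u_0,v)\in\mathscr S$ be the process given by
Proposition~\ref{prop:add} with $G=B(\cdot,v)$. By \eqref{eq:stab} and
hypothesis (c), $u_i:=\Gamma(u_{0i},v_i)$ satisfy
\begin{equation}
  \label{eq:fix}
  \E\sup_{s\leq t}\norm{u_1(s)-u_2(s)}^2\leq N\E\norm{u_{01}-u_{02}}^2
  +N\int_0^t\E\norm{v_1(s)-v_2(s)}^2\,ds.
\end{equation}
Hence a sufficiently high iterate of $\Gamma(u_0,\cdot)$ is a strict
contraction, and $\Gamma(u_0,\cdot)$ has exactly one fixed point.
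Together with its flux, this fixed point is a dissipative solution to
\eqref{eq:0}. Conversely, a dissipative solution $(u,\mu)$ to
\eqref{eq:0} is a dissipative solution to \eqref{eq:add} with
$G=B(\cdot,u)$. It therefore satisfies \eqref{eq:ito} and has a version
in $\mathscr S$, which is the fixed point. Lipschitz dependence on $u_0$
follows from \eqref{eq:fix} and Gronwall's lemma.

If $k$ is finite, then $C_c^\infty(D)\subset\dom\Phi$, so $K=L^2(D)$;
also $\mu^s=0$, and $\eta$ is integrable by \eqref{eq:r}. If $k$ is
superlinear, then $\dom\Phi\subset W^{1,1}_0(D)$, and
$\norm{\nabla u}_{L^1(D)}\leq N(1+\Phi(u))$ by Lemma~\ref{lm:moll}. \qed

\section{Proof of Theorem~\ref{thm:sym}}
(a) By \eqref{eq:sym} and convexity there is $c\in(0,1]$ such that
$k(-c\xi)\leq1+k(\xi)$ for all $\xi$. Let $(u,\mu)$ be a finite-energy
solution and $G:=B(\cdot,u)$. Since $\mu=\eta\,dt\,dx$, the version of
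$u$ given by Proposition~\ref{prop:ito} is weakly continuous and starts
at $u_0$. We use the partitions from the proof of that proposition. For
$0\leq j\leq m-1$ set $\Delta_jM:=M(t_{j+1})-M(t_j)$ and
$f_j:=u(t_j)+\Delta_jM-u(t_{j+1})$. Then
\[
\norm{u(t_{j+1})}^2+2\ip{f_j}{u(t_{j+1})}\leq\norm{u(t_j)+\Delta_jM}^2.
\]
The function $v:=-c\,u(t_{j+1})$ belongs to $\dom\Phi$. For this $v$,
Lemma~\ref{lm:pair} reads
$\ip{f_j}{v}\leq\int_{I_j}\!\int_D\eta\cdot\nabla v$, that is,
$\ip{f_j}{u(t_{j+1})}\geq\int_{I_j}\!\int_D\eta\cdot\nabla u(t_{j+1})$.
Summing over $j$ and taking expectations, we obtain
\[
\E\norm{u(t_m)}^2+2\E\int_Q\eta\cdot\nabla u^\sharp
\leq\E\norm{u_0}^2+\E\int_0^T\norm{G}^2_{\cL^2}\,ds.
\]
By Young's inequality,
$c\,\eta\cdot\nabla u^\sharp+k^*(\eta)+1+k(\nabla u^\sharp)\geq0$. By
\eqref{eq:grid}, $\E\int_Q k(\nabla u^\sharp)\to\E\int_Q k(\nabla u)$,
and $\nabla u^\sharp\to\nabla u$ a.e.\ along a subsequence. Along it,
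Fatou's lemma gives
\[
\liminf_m\E\int_Q\eta\cdot\nabla u^\sharp\geq
\E\int_Q\eta\cdot\nabla u=\E\cE(T).
\]
Since $u(t_m)\to u(T)$ weakly, \eqref{eq:EI} follows.

\medskip

(b) We construct a nonzero stationary solution of finite energy. The pair
$(v,\zeta)$ below is modeled on Zhikov's example of the Lavrentiev
phenomenon \cite{Zh} (see also \cite{BDS}), with the asymmetry of $k$
taking over the role of an $x$-dependent exponent.

Assume $0\in D$, and write $z:=x/|x|$ and $a:=1/\sqrt2$. Let
$\psi(s):=\max(-a,\min(s,a))$ and
$b(s):=\operatorname{sgn}(s)\,1_{\{|s|>a\}}$, and choose
$\chi\in C_c^\infty(D)$ equal to $1$ near $0$. Define
\[
v(x):=\chi(x)\,\psi(z_n), \qquad \zeta(x):=-b(z_n)\,\frac{z}{|x|^{n-1}}.
\]
Near the origin, $\nabla v=|x|^{-1}1_{\{|z_n|<a\}}(-z_nz',|z'|^2)$, which
lies in $C$. Away from the origin $\nabla v$ is bounded. As $p<n$, we get
$v\in W^{1,p}_0(D)$ and
\begin{equation}
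  \label{eq:small}
  \int_D k(s\nabla v)\leq Ns^p \qquad \text{for } 0\leq s\leq1.
\end{equation}
The field $\zeta$ takes values in $-C$, the polar cone of $C$. Hence
$\zeta\cdot\xi\leq|\zeta|\operatorname{dist}(\xi,C)$ for all $\xi$, and
$k^*(2\zeta)\leq|2\zeta|^{q/(q-1)}$. This is integrable on $D$ because
$q>n$. Integration in polar coordinates gives, for
$\varphi\in C_c^\infty(D)$,
\begin{equation}
  \label{eq:polar}
  \int_D\zeta\cdot\nabla\varphi=\varphi(0)\int_{S^{n-1}}b(z_n)\,dz=0,
  \qquad
  \int_D\zeta\cdot\nabla v=\int_{S^{n-1}}b(z_n)\psi(z_n)\,dz>0.
\end{equation}

Consider on $W^{1,p}_0(D)$ the functional
\[
\mathscr J(w):=\int_D\bigl(k(\nabla w)-\zeta\cdot\nabla w\bigr).
\]
Its integrand is at least $\frac12k(\nabla w)-\frac12k^*(2\zeta)$.
Therefore $\mathscr J$ is convex, coercive and, by Fatou's lemma, lower
semicontinuous. It has a minimizer $w$, and $k(\nabla w)\in L^1(D)$. By
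\eqref{eq:small} and \eqref{eq:polar}, $\mathscr J(sv)<0$ for small
$s>0$, so $w\neq0$. Sobolev's inequality gives $w\in L^2(D)$.

The explicit form of $k$ shows that
$|\gamma(\xi+h)|\leq N(1+k(\xi))$ for $|h|\leq1$. We may thus
differentiate $s\mapsto\mathscr J(w+s\varphi)$ at $s=0$ under the
integral sign. By \eqref{eq:polar}, the field
$\eta:=\gamma(\nabla w)\in L^1(D)^n$ satisfies $\div\eta=0$ in $D$.
Since both terms of $k$ are positively homogeneous,
$k^*(\eta)\leq\eta\cdot\nabla w\leq q\,k(\nabla w)\in L^1(D)$. So the
constant couple $(w,\eta\,dt\,dx)$ is a finite-energy solution with
$u_0=w$ and $B=0$. The solution given by Theorem~\ref{thm:main} is not
identically $w$, since \eqref{eq:ito} would then force $\Phi(w)=0$. \qed

\medskip

The function $w$ solves the Euler-Lagrange equation of $\Phi$ with finite
primal and dual energy, yet it is not the minimizer. It is not an
energy-extremal as defined by Koch and Kristensen \cite{KK}, who test
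against differences $v-w$ with $v$ Lipschitz. Their condition with $v=0$
is the stationary analogue of \eqref{eq:EI}.

\section{Graphs without a potential}
Proposition~\ref{prop:ito} also applies to non-variational graphs that
satisfy the coercivity condition used in \cite{GWWZ}. We need no
isotropy, symmetry, strict monotonicity or bound on the growth, but we do
not allow dependence on $(t,x)$.

\begin{proposition}
  \label{prop:beta}
  Let $k$ be finite and superlinear. Let $\beta$ be a maximal monotone
  graph in $\R^n\times\R^n$ with $0\in\beta(0)$ such that
  $k(\xi)+k^*(\zeta)\leq N(1+\xi\cdot\zeta)$ whenever
  $\zeta\in\beta(\xi)$. Then Theorem~\ref{thm:main} holds with $\beta$ in
  place of $\gamma$, provided that $\cE(t)$ is replaced by
  $\int_0^t\!\int_D\eta\cdot\nabla u$ in \eqref{eq:EI} and
  \eqref{eq:ito}.
\end{proposition}
\begin{proof}
  For such $k$, fluxes are functions, and \eqref{eq:one} says that every
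  admissible couple satisfies $\eta\cdot\nabla y\in L^1(\Omega\times Q)$
  and
  \[
  Y(t):=R(t)+2\int_0^t\!\!\int_D\eta\cdot\nabla y\geq0.
  \]
  A dissipative solution has $\E Y(T)\leq0$, hence $Y(T)=0$. The last
  paragraph of the proof of Lemma~\ref{lm:reg}, with $Y$ in place of $X$,
  gives $Y\equiv0$ and the continuity of paths. In the proof of
  Lemma~\ref{lm:stab}, the inequality
  $\bar\cE\leq\frac12(\cE_1+\cE_2)$ is replaced by
  \[
  \tfrac12(\eta_1\cdot\nabla u_1+\eta_2\cdot\nabla u_2)
  -\bar\eta\cdot\nabla\bar u
  =\tfrac14(\eta_1-\eta_2)\cdot\nabla(u_1-u_2)\geq0.
  \]
  Section~\ref{sec:mult} needs no change, so only existence with additive
  noise is left.

  Solve \eqref{eq:reg} with the Yosida approximation of $\beta$, and set
  $\xi_\lambda:=\nabla u_\lambda-\lambda\eta_\lambda$. Then
  $\eta_\lambda\in\beta(\xi_\lambda)$ and
  $0\leq\eta_\lambda\cdot\xi_\lambda\leq\eta_\lambda\cdot\nabla u_\lambda$.
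  By \eqref{eq:apriori}, $k(\xi_\lambda)+k^*(\eta_\lambda)$ is bounded in
  $L^1(\Omega\times Q)$. Both $k$ and $k^*$ are superlinear, so by the
  Dunford-Pettis theorem a subsequence of $(\xi_\lambda,\eta_\lambda)$
  converges weakly in $L^1(\Omega\times Q)$ to a progressively measurable
  limit $(\xi,\eta)$. By \eqref{eq:reg} and \eqref{eq:apriori},
  $u_\lambda(t)$ then converges weakly in $L^2(\Omega\times D)$, for
  every $t$, to the process $u(t)$ defined by
  Definition~\ref{def:sol}(ii). Since $\nabla u_\lambda\to\xi$ weakly in
  $L^1$, we have $u\in L^1(\Omega\times(0,T);W^{1,1}_0(D))$ and
  $\xi=\nabla u$. The limit is admissible by weak lower semicontinuity.

  The Fitzpatrick function
  $F(\xi,\zeta):=\sup_{b\in\beta(a)}(a\cdot\zeta+b\cdot\xi-a\cdot b)$ is
  convex, lower semicontinuous and nonnegative, and
  $F(\xi,\zeta)\geq\xi\cdot\zeta$ with equality exactly when
  $\zeta\in\beta(\xi)$ \cite{Fi}. Weak lower semicontinuity and
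  \eqref{eq:apriori} give
  \[
  \E R(T)+2\E\int_Q F(\nabla u,\eta)\leq0\leq
  \E R(T)+2\E\int_Q\eta\cdot\nabla u.
  \]
  Hence $\eta\in\beta(\nabla u)$ a.e., and the solution is dissipative.
\end{proof}

\noindent\emph{Remark.} Two questions are not settled here. One is
whether finite-energy solutions are unique without \eqref{eq:sym} when
$n=1$ and $k$ is finite and superlinear. The other is well-posedness for
maximal monotone graphs that are neither subdifferentials nor controlled
by a convex function as in Proposition~\ref{prop:beta}.

\end{document}
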